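\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Non-autonomous reductions of the KdV equation and the six rates of growth of the multi-component P$_{34}$ transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth of all solutions of the $n$-component P$_{34}$ system of Adler and Kolesnikov. The KdV potential is either rational, or its Nevanlinna characteristic and its number of poles are comparable to one of $r$, $r^{3/2}$, $r^2$, $r^3/\log r$, $r^3$. The rate is read off from the monodromy, and all six cases occur. For the general stationary equation, with higher symmetries and multiple roots, we find all solutions that do not have maximal growth. We also characterize the solutions that continue analytically through the singular line $t=0$.
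\end{abstract}

\section{Introduction}

The KdV equation $u_t=u_{xxx}-6uu_x$ is compatible with every constraint
\begin{equation}\label{ab}
 a[\mathcal R](u_x)+b[\mathcal R](6tu_x-1)=0,\qquad \mathcal R=D_x^2-4u-2u_xD_x^{-1},
\end{equation}
where $a$ and $b$ are polynomials. For $b=0$ the solutions are finite-gap potentials and their degenerations. For $b\ne0$ one obtains equations of Painlev\'e type. Adler and Kolesnikov \cite{AK} showed that, if $a=0$ and $b$ has $n$ simple roots, then (\ref{ab}) is equivalent to the system
\begin{equation}\label{P34}
 2y_jy_{j,xx}=y_{j,x}^2-\alpha_j^2+4(u-\lambda_j)y_j^2,\qquad 6tu=x+2(y_1+\dots+y_n),
\end{equation}
which is P$_{34}$ for $n=1$. They found its Lax pair, its B\"acklund transformations and a reduction of P$_3$ type at $t=0$. Related systems with $a\neq0$ go back to \cite{OR}.

Domrin and Suleimanov \cite{DS} proved that all solutions of (\ref{P34}) are meromorphic in $x$; see \cite{DSS} for other cases of (\ref{ab}). For $\alpha_j=0$, special solutions are related to the Airy point process \cite{CD}, and connection formulas on the real line were obtained in \cite{Sin}. Growth in the complex plane is well understood for $n=1$, where the system is equivalent to P$_2$. The order of a transcendental solution lies between $3/2$ and $3$, and the minimal growth occurs only for the Airy solutions \cite{Shi,St1,St2}. We know of no classification of this kind for $n\ge2$.

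In this paper we obtain it for all $n$, all parameters and all solutions. Three rates appear that are absent for $n=1$, namely $r$, $r^2$ and $r^3/\log r$. The last one shows that a Painlev\'e type transcendent can have order 3 and minimal type. The coarser part of the classification holds for (\ref{ab}) with any $a$ and any $b\ne0$, so it needs neither of the two restrictions of \cite{AK}.

Section \ref{s:main} contains the statements and examples. In Section \ref{s:tau}, upper bounds are derived from a determinant of Widom and Segal--Wilson type \cite{W,SW}. That such determinants are entire for Gevrey data was shown by Domrin \cite{D}; the factor $1/\log r$ comes from taking the determinant relative to the Airy potential.

Lower bounds are the main difficulty. In Section \ref{s:large} we show that a shortage of poles produces points at which the Lax pair is close to an elementary one. In Section \ref{s:lower} this is turned into exact conditions on the monodromy. The argument uses rescaling, as in \cite{St2}, and WKB estimates, as in \cite{FIKN}, but assumes no asymptotic ansatz for the solution. Section \ref{s:t0} deals with the line $t=0$.

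\section{Main equations}\label{s:main}

Following \cite[Sect.~2]{AK}, we fix $t$ and write the constraint as
\begin{equation}\label{g}
 g_{xxx}+4(\lambda-u)g_x-2u_xg=\kappa(\lambda).
\end{equation}
Here $\kappa$ is a monic polynomial of degree $n$ with constant coefficients, and $g=g_0\lambda^N+\dots+g_N$, where $g_0\ne0$, $N=n+d-1$ and $d\ge1$. A solution is a pair $u,g$ holomorphic near a point $x_*$. In components, (\ref{g}) reads
\begin{equation}\label{rec}
 g_{0,x}=0,\quad 4g_{j+1,x}=-g_{j,xxx}+4ug_{j,x}+2u_xg_j+\text{const},\quad g_{N+1}=0,
\end{equation}
where the constants are coefficients of $\kappa$. The values of
\begin{equation}\label{int}
 g_x^2-2gg_{xx}+4(u-\lambda)g^2
\end{equation}
at the roots of $\kappa$ are first integrals.

Let $Y=g/\kappa$. By the scaling $(x,u,\lambda,Y)\to(x/c,c^2u,c^2\lambda,Y/c^3)$ we arrange that $2Y=-(-\lambda)^{d-1}+\dots$ at infinity. System (\ref{P34}) is the case of $d=1$ and simple roots $\lambda_j$, with $2Y=-6t-\sum y_j/(\lambda-\lambda_j)$. Our normalization then means $6t=1$.

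Equation (\ref{g}) is the compatibility condition for
\begin{equation}\label{Lax}
 \Psi_x=U\Psi,\quad \Psi_\lambda=W\Psi,\quad
 U=\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix},\quad
 W=\begin{pmatrix}-Y_x&2Y\\2(u-\lambda)Y-Y_{xx}&Y_x\end{pmatrix}.
\end{equation}
Let $\Phi$ be the matrix solution of $\Phi_x=U\Phi$ equal to $I$ at $x_*$. It is entire in $\lambda$, $\det\Phi=1$, and
\begin{equation}\label{Phi}
 \Phi_\lambda=W\Phi-\Phi W_*.
\end{equation}
A star will always denote the value at $x_*$. The functions $g$ and $\Phi$ satisfy linear equations, so they continue along any path along which $u$ does.

Put $\lambda=-k^2$. The equation $m_x+m^2=u+k^2$ has a formal solution $m=k+u/(2k)+\dots$. Its coefficient at $k^{-i}$ is a differential polynomial in $u$ of weight $i+1$, if $D_x^lu$ is given weight $l+2$. The equations $(\log\hat\psi)_x=m$, $(\log\hat\psi)_\lambda=2Ym-Y_x$ define a formal solution $\hat\Psi=(\hat\psi,\hat\psi_x)^T$ of (\ref{Lax}):
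\begin{equation}\label{formal}
 \hat\psi=k^{-1/2}e^\theta\Bigl(1+\sum_{i\ge1}\chi_i(x)k^{-i}\Bigr),\qquad \theta=\frac{2k^{2d+1}}{2d+1}+\dots+xk.
\end{equation}
Here $\theta-xk$ is an odd polynomial with constant coefficients. For $d=1$ we shift $x$ so that $\theta=\frac23k^3+xk$, as is already the case in (\ref{P34}). Taking the part odd in $k$, we find
\begin{equation}\label{top}
 2Y=\frac{\theta_\lambda}{m_{\rm odd}}+O(\lambda^{-2});\qquad
 2Y=-1-\frac{u-x}{2\lambda}+O(\lambda^{-2})\quad\text{for }d=1.
\end{equation}

We use the following standard facts \cite{Sib,FIKN}.
\begin{itemize}
\item The coefficients of the series in $\hat\Psi$ are bounded by $C^{i+1}(i!)^{1/(2d+1)}$.
\item On each ray $\ell_j$: $\arg k=\beta_j=\frac{(2j+1)\pi}{2d+1}$, the expansion $\hat\Psi$ determines a unique decaying solution $\Psi_j$ of both equations (\ref{Lax}). The expansion remains valid for $|\arg k-\beta_j|<\frac{3\pi}{4d+2}$.
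\item The Stokes multipliers, which are proportional to $\det(\Psi_j,\Psi_{j+1})$, and the monodromy group of the $\lambda$-equation do not depend on $x$. The series (\ref{formal}) converges if and only if all Stokes multipliers vanish.
\end{itemize}

Let $\mathcal M$ be the monodromy along a large circle. We say that a solution is of \emph{convergent type} if (\ref{formal}) converges, of \emph{Airy type} if $d=1$ and $\mathcal M=\pm I$, and of \emph{generic type} otherwise. The first two types are disjoint, since $\operatorname{tr}\mathcal M=0$ for the convergent one.

As usual, $T(r,u)$ is the Nevanlinna characteristic, $N(r,u)$ is the integrated counting function of the poles, and $M(r,\tau)$ is the maximum modulus. We say that $u$ \emph{has growth} $\varphi(r)$ if
\[
 C^{-1}\varphi(r)\le N(r,u)\le T(r,u)\le C\varphi(r)\quad\text{for all large }r.
\]
The number of poles in $|x|\le r$ is then also comparable to $\varphi(r)$. A \emph{Darboux transform} of $u_0$ is a potential $u_0-2(\log w)_{xx}$, where $w$ is the Wronskian of a finite-dimensional space invariant under $D_x^2-u_0$.

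\begin{theorem}\label{th1}
Let $d\ge1$ and $\kappa$ be arbitrary. A solution of (\ref{g}) of generic type has growth $r^{2+1/d}$. For the Airy type $T(r,u)=O(r^3/\log r)$, and for the convergent type $T(r,u)=O(r^2)$.
\end{theorem}

\begin{theorem}\label{th2}
Let the roots $\lambda_j$ of $\kappa$ be simple.

(i) A solution of Airy type has growth $r^3/\log r$, unless its monodromy group lies in $\{\pm I\}$. In that case it is a Darboux transform of $x$, and either $u=x$ or $u$ has growth $r^{3/2}$.

(ii) A solution of convergent type has growth $r^2$, unless it is a Darboux transform of one of the constants $\lambda_j$. In that case $u$ is either rational or has growth $r$.
\end{theorem}

Together these theorems give the list of six cases for (\ref{P34}). To conclude this section, we show that each of them occurs for some $n\le3$.

1) For $n=1$ we have $\operatorname{tr}\mathcal M=2\cos\pi\alpha_1$. Hence all solutions with $2\alpha_1\notin\mathbb Z$ have growth $r^3$.

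2) Let $E(x)$ be the Fredholm determinant of the Airy kernel on the interval $(x-\lambda_2,x-\lambda_1)$, $\lambda_1<\lambda_2$. By \cite[Theorem 1.1]{CD} with $s_1=1$, $s_2=0$, the function $u=x-2(\log E)_{xx}$ solves (\ref{P34}) with $n=2$, $\alpha_j=0$. Its Riemann--Hilbert problem \cite[Sect.~3]{CD} has the Airy jumps outside a disc and a nontrivial unipotent monodromy at each endpoint. So $u$ has growth $r^3/\log r$. In particular, the entire function $E$ has between $C^{-1}r^3/\log r$ and $Cr^3/\log r$ zeros in $|x|\le r$.

3) The potential $u=2\wp(x)$ has growth $r^2$. It solves (\ref{P34}) with $n=3$, $\lambda_j=-e_j$, $\alpha_j=1/2$ and, in the Weierstrass notation,
\[
 y_j=\frac{2(\wp-e_j)(\zeta+e_jx+2e_j^2)+\wp'}{4\prod_{i\ne j}(e_j-e_i)}.
\]
Indeed, $y_j$ is the product of $\sqrt{\wp-e_j}$ and a second solution of the same Lam\'e equation, and $2\sum y_j=2\wp-x$.

4) The potentials $u=x$ and $u=\lambda_1$ are rational solutions. The B\"acklund transformations of \cite{AK} turn them into $x-2(\log\operatorname{Ai}(x-\lambda_1))_{xx}$, of growth $r^{3/2}$, and, for $n=2$, into the soliton $\lambda_1-2p^2\cosh^{-2}px$ with $p^2=\lambda_1-\lambda_2$, of growth $r$.

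\section{Tau function}\label{s:tau}

From now on, $\varphi(r)$ denotes $r^{2+1/d}$, $r^3/\log r$ or $r^2$ for the generic, Airy or convergent type respectively. We put $u_0=x$ for the Airy type and $u_0=0$ otherwise.

\begin{proposition}\label{p:tau}
There is an entire function $\tau$ such that $u=u_0-2(\log\tau)_{xx}$ and $\log M(r,\tau)=O(\varphi(r))$. Its zeros have multiplicity at most $N(N+1)/2$.
\end{proposition}

Since $u$ is then a ratio of entire functions with the same bound, this proves the upper bounds in Theorem \ref{th1}.

\begin{proof}
\emph{Background potential.} Let $v=u_0$, except for the Airy type with $\mathcal M=-I$. In that case let $v=x-2f_x$, where $f=a_x/a$, $a_{xx}=xa$ and $a(x_*)\ne0$. The solutions of the linear problem for this $v$ are obtained from the Airy ones by the matrix $k^{-1}F$, where
\[
 F=\begin{pmatrix}-f&1\\f^2-\lambda&-f\end{pmatrix},
\]
so their monodromy is also $-I$. In all cases $v$ has a formal solution $\hat\Psi_v$ of the form (\ref{formal}) with the same $\theta$.

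Define $G$ by $\hat\Psi=G\hat\Psi_v$ for both signs of $k$. This is a series in $\lambda^{-1}$ with a lower unitriangular constant term, $\det G=1$, and $G_x=UG-GU_v$. Hence
\begin{equation}\label{G}
 G\Phi_v=\Phi G_*,\qquad u-v=-2(\res G_{12})_x,
\end{equation}
where $\res$ is the coefficient at $\lambda^{-1}$.

The coefficient of $G_*$ at $\lambda^{-l}$ is bounded by $C^{l+1}(l!)^s$, where $s=2/(2d+1)$ for the generic type and $s=0$ for the other two. Only the Airy type needs an explanation. There the solutions satisfy $\Psi_j(-k)=\pm\Psi_j(k)$, and the determinants $\det(\Psi_i,\Psi_j)$ can be computed from the asymptotics. They are therefore the same for $u$ and $v$. So a single matrix, holomorphic and single-valued for large $\lambda$, maps the three decaying solutions for $v$ to those for $u$. It has the expansion $G$ in all directions, and thus $G$ converges.

\emph{The determinant.} Let $P_\pm$ be the projections of $\mathbb C^2((\lambda^{-1}))$ onto $H_+=\mathbb C^2[\lambda]$ and $H_-=\lambda^{-1}\mathbb C^2[[\lambda^{-1}]]$. Write $[X]$ for $P_+X$ acting on $H_+$. For the moment, expand everything in formal power series in $x-x_*$, and put
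\[
 A=P_-G_*^{-1}P_+G_*:\ H_+\to H_-,\qquad B=\Phi_v^{-1}P_+\Phi_v:\ H_-\to H_+.
\]
Each Taylor coefficient of $B$ is a finite matrix and $B(x_*)=0$. So $\Delta=\det(1+BA)$ is a well-defined series. Since $G^{\pm1}$ preserve $H_-$, (\ref{G}) gives
\[
 1+BA=\Phi_v^{-1}[\Phi_vG_*^{-1}][G_*]=\Phi_v^{-1}[G^{-1}]\Phi[G_*].
\]
Let $e_2=(0,1)^T$. As $[G]e_2=e_2$, it follows that
\[
 A(1+BA)^{-1}\Phi_v^{-1}e_2=P_-G_*^{-1}\Phi^{-1}e_2=P_-\Phi_v^{-1}G^{-1}e_2.
\]
The operator $B_x=\Phi_v^{-1}(P_+U_v-U_vP_+)\Phi_v$ has rank one: $B_xh=-\Phi_v^{-1}e_2\,\res(\Phi_vh)_1$. Therefore
\[
 (\log\Delta)_x=-\res(\Phi_vP_-\Phi_v^{-1}G^{-1}e_2)_1=-\res(G^{-1})_{12}=\res G_{12},
\]
and $u=v-2(\log\Delta)_{xx}$.

\emph{Estimates.} In the monomial bases, the blocks of $A$ satisfy $\|A_{ij}\|\le C2^{-i-j}a_ia_j$, where $a_i=C_1^i(i!)^s$. The blocks of $B$ are the Taylor coefficients of $(I-\Phi_v(\lambda)^{-1}\Phi_v(\mu))/(\lambda-\mu)$. By the Cauchy inequalities,
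\[
 \|B_{ij}\|\le Cb_ib_j,\qquad b_i=\inf_{\varrho\ge1}\ \varrho^{-i}\max_{|\lambda|\le2\varrho}\|\Phi_v\|.
\]
Conjugating by $\diag(a_i)$, we turn $BA$ into the product of a matrix with blocks $O(a_ib_ia_jb_j)$ and a fixed bounded operator on $\ell^2$.

Suppose that $a_ib_i\le e^K\Lambda^{-i}$ for all $i$, with $K\ge1$, $\Lambda\ge2$. Removing the first $i$ block rows shows that the singular value number $2i+1$ of this product is $O(e^{2K}\Lambda^{-i})$. Hence the determinant converges locally uniformly, and
\[
 \log|\Delta|\le CK(1+K/\log\Lambda).
\]
Let $|x|\le r$. If $v=0$, then $\log\|\Phi_v\|\le Cr\sqrt\varrho$ for $|\lambda|\le2\varrho$. The choice $\varrho=\max(1,i^2/r^2)$ gives $2^ia_ib_i\le e^{Cr}(Cr^2/i^{2-s})^i$. So we can take $\Lambda=2$ and $K=Cr^{2/(2-s)}$. If $v=x$, the choice $\varrho=r$ gives $K=Cr^{3/2}$ and $\Lambda=r/C$. In these cases $\tau=\Delta$ has the required bound.

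In the remaining case $\Phi_v=F\Phi_{\rm Ai}F_*^{-1}$, where $\Phi_{\rm Ai}$ corresponds to the potential $x$. The function $\tau=a\Delta$ is holomorphic off the zeros of $a$. It has the required bound wherever $|a|\ge\exp(-Cr^{3/2})$. Take two independent Airy functions $a$. Their Wronskian is constant, so this inequality holds at each point for one of them. The two functions $\tau$ have the same second logarithmic derivative and differ by a factor $e^{c_1+c_2x}$. Thus both are entire and satisfy the bound.

\emph{Multiplicities.} At a zero $x_1$ of order $\mu$ we have $u\sim2\mu(x-x_1)^{-2}$. By (\ref{rec}), $g_j=(c_j+o(1))(x-x_1)^{-2j}$, where
\[
 (2j+2)c_{j+1}=(2j+1)(2\mu-j(j+1))c_j.
\]
Since $c_0\ne0$ and $c_{N+1}=0$, we get $2\mu=j(j+1)$ for some $j\le N$.
\end{proof}

\section{Equations at large $x$}\label{s:large}

We first find points at which a potential with few poles varies slowly.

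\begin{proposition}\label{p:points}
Let $\phi(r)=r^\rho$, $\rho>0$, or $\phi(r)=r^3/\log r$, $\rho=3$. Let $\tau$ be entire and
\[
 u=u_0-2(\log\tau)_{xx},\qquad \log M(r,\tau)=O(\phi(r)),\qquad \liminf N(r,1/\tau)/\phi(r)=0.
\]
Then there are a sequence $R\to\infty$ and a constant $c$ with the following property. For each $z$ in a dense subset of $\mathbb C\setminus\{0\}$ there are, along a subsequence, points $x$ and numbers $\varepsilon\to0$ such that $x/R\to z$ and
\begin{equation}\label{jets}
 u-u_0=\sigma^2(cz^{\rho-2}+o(1)),\qquad D_x^l(u-u_0)=O(\varepsilon^l\sigma^{l+2}),\quad l\ge1,
\end{equation}
where $\sigma^2=\phi(R)/R^2$. If $\rho$ is not an integer, then $c=0$ and $\log M(R,\tau)=o(\phi(R))$.
\end{proposition}

\begin{proof}
Take a sequence $r$ with $N(r,1/\tau)=o(\phi(r))$ and put $R=r/(eK)$. If $K\to\infty$ slowly enough, the number $\nu$ of zeros $z_i$ of $\tau(Rz)$ in $|z|<K$ satisfies $\nu\log K=o(\phi(R))$. In this disc, write
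\[
 \tau(Rz)=e^{\phi(R)h_R(z)}\prod(z-z_i).
\]
For each fixed $\varrho>0$, Cartan's lemma gives a circle of radius between $\varrho$ and $2\varrho$ on which the product is at least $e^{-O(\nu)}$ in modulus. Hence $\re h_R\le C\varrho^\rho+o(1)$ for $|z|\le\varrho$, with $C$ independent of $\varrho$. Averaging over the unit circle gives $\re h_R(0)\ge-o(1)$.

After subtraction of imaginary constants, a subsequence of $h_R$ converges to an entire function $h$ with $h(0)=0$ and $\re h\le C|z|^\rho$ for all $z$. Thus $h=\text{const}\cdot z^\rho$, and $h=0$ if $\rho$ is not an integer. This proves the last assertion.

By the weak $(1,1)$ inequality for the Beurling transform \cite{Stein}, the set where $|\sum(z-z_i)^{-2}|>Q\nu$ has area $O(1/Q)$. Outside the discs $|z-z_i|<\delta/\sqrt\nu$, whose total area is at most $\pi\delta^2$, the integral of $\sum|z-z_i|^{-3}$ is at most $2\pi\nu^{3/2}/\delta$. So any fixed disc contains a point where these two sums are $O(\nu)$ and $O(\nu^{3/2})$. At this point $\sum(z-z_i)^{-l}=O(\nu^{l/2})$ for all $l\ge2$. Differentiating $\log\tau$ gives (\ref{jets}) with $\varepsilon^2=(\nu+1)/\phi(R)$.
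\end{proof}

In the rest of this section we assume that
\begin{equation}\label{few}
 \liminf N(r,u)/\varphi(r)=0.
\end{equation}
By Proposition \ref{p:tau}, Proposition \ref{p:points} applies with $\phi=\varphi$. All limits are taken along its points $x$, and we pass to subsequences without comment. Two scales $L=\sigma^2$ and $\omega^2$ will be used:
\[
\begin{array}{l|ccc}
 \text{type}&\text{generic}&\text{Airy}&\text{convergent}\\ \hline
 L&R^{1/d}&R/\log R&1\\
 \omega^2&R^{1/d}&R&1
\end{array}
\]
In all cases $u/\omega^2$ has a limit $\hat u$, and $D_x^lu=O(\varepsilon^l\omega^{l+2})$ for $l\ge1$. For the Airy type we reset $\varepsilon=\sigma/\omega$. Let $\|p\|_L=\max_{|\lambda|\le L}|p|$.

\begin{proposition}\label{p:frozen}
We have $\|g_x\|_L=o(\omega)\|g\|_L$ and $\|g_{xx}\|_L=o(\omega^2)\|g\|_L$.
\end{proposition}

\begin{proof}
For the convergent type, the coefficient of $Y$ at $\lambda^{-1}$ is $x/4+O(1)$ by (\ref{top}), so $\|g\|_1\to\infty$. For the other types $\omega\to\infty$ and $N\ge n$. In all cases, increasing $\varepsilon$ if necessary, we have $\|\kappa\|_{\omega^2}=O(\varepsilon\omega^3)\|g\|_{\omega^2}$. For the Airy type no increase is needed, and the same holds at radius $L$. Differentiate (\ref{rec}) and use induction on $j$. This gives, for each $i\ge1$,
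\begin{equation}\label{gi}
 \|D_x^ig\|_{\omega^2}=O(\varepsilon^i\omega^i)\|g\|_{\omega^2}.
\end{equation}

It remains to treat the Airy type, where $L=\varepsilon^2\omega^2$. Put $n_i=\omega^{-i}\|D_x^ig\|_L$. Since $\|g\|_{\omega^2}\le\varepsilon^{-2N}n_0$, (\ref{gi}) gives $n_i=O(\varepsilon)n_0$ for $i>2N$. On the disc $|\lambda|\le L$ we have $|\lambda-u|\ge|z|\omega^2/2$. Differentiating (\ref{g}) $i-1$ times and dividing by $\lambda-u$, we obtain
\[
 n_i\le C\bigl(n_{i+2}+\varepsilon(n_0+\dots+n_{i-1})\bigr),\quad i\ge1.
\]
By downward induction, $n_i\le C\varepsilon(n_0+\dots+n_{2N+2})$ for $1\le i\le2N+2$. Summing these inequalities gives $n_i=O(\varepsilon)n_0$.
\end{proof}

Next we identify the limit of $W$. Let $\Omega=\diag(1,\omega)$ and $S=R\omega$.

\begin{proposition}\label{p:limit}
For the convergent type, assume that the roots of $\kappa$ are simple. Put $\lambda=\omega^2\zeta$, $\zeta=-\hat k^2$. Then, locally uniformly off the limit positions of the poles,
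\begin{equation}\label{lim}
 \frac{\omega^2}{S}\Omega^{-1}W\Omega\to\frac{\Theta_\zeta}{\sqrt{\hat u-\zeta}}\begin{pmatrix}0&1\\\hat u-\zeta&0\end{pmatrix},
\end{equation}
where one of the following cases holds, the same for all $z$:
\begin{align*}
 &{\rm(I)}&&\hat u=0,\quad \Theta=\tfrac{2}{2d+1}\hat k^{2d+1}+z\hat k;\\
 &{\rm(II)}&&d=1,\quad\hat u=z,\quad \Theta=\tfrac23(z-\zeta)^{3/2};\\
 &{\rm(III)}&&\hat u=c,\quad\kappa(c)=0,\quad\Theta=z\sqrt{c-\zeta}.
\end{align*}
The generic type gives {\rm(I)} or {\rm(II)}, and the convergent type gives {\rm(III)}. The Airy type gives {\rm(II)}, and for every $\eta>0$
\begin{equation}\label{fine}
 2Y=-1+o(1),\quad Y_x=o(\omega),\quad Y_{xx}=o(\omega^2)\quad\text{uniformly in }|\lambda|\ge\eta L.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Convergent type.} By (\ref{top}), the polynomial part of $Y$ is bounded, while $\|g\|_1\to\infty$. So $g/\|g\|_1$ tends to a polynomial $\hat g\ne0$ of degree less than $n$. The first integrals (\ref{int}) and Proposition \ref{p:frozen} give $(c-\lambda_j)\hat g(\lambda_j)^2=0$ for all $j$. Hence $c$ is a root of $\kappa$ and $\hat g=\text{const}\cdot\kappa/(\lambda-c)$. The coefficient at $\lambda^{-1}$ now shows that $2Y/R\to z/(2(\lambda-c))$, which gives (III).

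\emph{Other types.} Put $\lambda=L\xi$ and $S_1=\omega L^{1-n}\|g\|_L$, so that $S_1\ge L^{d+1/2}/2$. By Proposition \ref{p:frozen}, locally uniformly for $\xi\ne0$,
\[
 \tilde W:=L\Omega^{-1}W\Omega=S_1\left(q\begin{pmatrix}0&1\\\hat u-e\xi&0\end{pmatrix}+o(1)\right).
\]
Here $q=\lim2L^nY/\|g\|_L$ is a nonzero Laurent polynomial in $\xi$, and $e=\lim L/\omega^2$ equals 1 for the generic type and 0 for the Airy type. We claim that
\begin{equation}\label{mu}
 q^2(\hat u-e\xi)=\mu^2\xi^{-2}+O(\xi^{-1})\quad\text{as }\xi\to0,\qquad\mu\in\mathbb R.
\end{equation}

Let $\Omega_1=\diag(1,\sqrt L)$, $\tilde\Phi=\Omega^{-1}\Phi\Omega_1$ and $\tilde W_*=L\Omega_1^{-1}W_*\Omega_1$. The matrix $L^{-d-1/2}\tilde W_*$ tends to a polynomial in $\xi$. So on each fixed circle $|\xi|=\eta\le2$ we eventually have $\|\tilde W_*\|\le CS_1$, with $C$ independent of $\eta$. By (\ref{Phi}), $\tilde\Phi'=\tilde W\tilde\Phi-\tilde\Phi\tilde W_*$, where the prime is $d/d\xi$. Therefore $M(2,\tilde\Phi)\le e^{CS_1}M(1,\tilde\Phi)$.

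Since $\tilde\Phi$ is entire, $\log M(\eta,\tilde\Phi)$ is convex in $\log\eta$. Hence $M(\eta+\eta/S_1,\tilde\Phi)\le CM(\eta,\tilde\Phi)$ for all $\eta<1/2$. At a point of $|\xi|=\eta$ where $\|\tilde\Phi\|$ is maximal, the Cauchy inequalities give $\|\tilde\Phi^{(i)}\|\le C(S_1/\eta)^i\|\tilde\Phi\|$ for $i=1,2$. Substitute this into the identity
\[
 -\det\tilde W\cdot\tilde\Phi=\tilde W^2\tilde\Phi=\tilde\Phi''+2\tilde\Phi'\tilde W_*+\tilde\Phi(\tilde W_*^2+\tilde W_*')-\tilde W'\tilde\Phi,
\]
divide by $S_1^2\|\tilde\Phi\|$ and pass to the limit. We find that $|q^2(\hat u-e\xi)|\le C\eta^{-2}$ at some point of every small circle. So the pole in (\ref{mu}) is at most double, and $q$ has at most a simple pole.

Suppose that $\mu$ is not real. Then $\hat u\ne0$. On the circle $\xi=\eta e^{i\gamma}$, in a suitable constant basis, the $\lambda$-equation becomes
\[
 \Psi_\gamma=S_1\bigl(\diag(i\mu,-i\mu)+O(\eta)+o(1)\bigr)\Psi.
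\]
For small $\eta$ this system has an invariant cone in which vectors grow at a rate proportional to $S_1$. So the spectral radius of the monodromy tends to infinity. But the monodromy is conjugate to the fixed matrix $\mathcal M$. This proves (\ref{mu}).

By (\ref{top}) and (\ref{jets}), the coefficients of $L^{1-d}Y$ at $\xi^{d-1},\dots,\xi^{-1}$ are bounded. If $\|g\|_L/L^N\to\infty$, then $q$ contains only powers $\xi^{-2}$ and lower, which is impossible. So $2L^{1-d}Y$ has a limit with at most a simple pole, and this limit is determined by (\ref{top}).

For the generic type with $c=0$ we obtain (I). This covers $d\ge2$, since then $\rho$ is not an integer. For $d=1$ the limit of $2Y$ and the number $\mu^2$ are, up to a positive factor in the latter,
\[
\begin{array}{lll}
 \text{generic type:}& -1-(c-1)z/(2\xi),& c(c-1)^2z^3;\\[2pt]
 \text{Airy type:}& -1-cz/(2\xi),& c^2z^3.
\end{array}
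\]
The number $\mu^2$ is real for a dense set of $z$. Thus $c\in\{0,1\}$ for the generic type, which gives (I) or (II), and $c=0$ for the Airy type. In the last case (\ref{fine}) holds on $|\lambda|=\eta L$. It holds outside this circle by the maximum principle, and implies (II).
\end{proof}

The roots in Proposition \ref{p:limit} are chosen so that $\sqrt{\hat u-\zeta}\sim\hat k$ at infinity. Then $\lim\theta/S=\Theta+O(1/\hat k)$ in all three cases.

\begin{proposition}\label{p:wkb}
Let $\re(ze^{i\beta_j})<0$. Consider a path in the $\zeta$-plane that comes from infinity along the image of $\ell_j$, avoids $\hat u$ and the limit positions of the poles, and ends at $\zeta_1$. If $\re\Theta$ increases along the path up to a point $\zeta_0$, then at $\zeta_1$
\[
 \limsup S^{-1}\log\|\Psi_j\|\le\re\Theta(\zeta_0)+\int_{\zeta_0}^{\zeta_1}|\re d\Theta|.
\]
\end{proposition}

\begin{proof}
On a compact part of the path, the limit matrix in (\ref{lim}) has eigenvalues $\pm\Theta_\zeta$ and a smooth basis of eigenvectors. By Gronwall's inequality, $\log\|\Psi_j\|$ increases there by at most $S(\int|\re d\Theta|+o(1))$. So it suffices to prove that, at distant points of the ray,
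\begin{equation}\label{tail}
 \log\|\Psi_j\|\le\re\theta+CS/|\hat k|+o(S).
\end{equation}

Let $m_1$ be a sufficiently long truncation of the series $m$, and let
\[
 P=\begin{pmatrix}1&1\\m_1(k)&m_1(-k)\end{pmatrix},\qquad X=k^{1/2}P^{-1}\Psi_j.
\]
Then $X_k=(\diag(\theta_k,-\theta_k)+E)X$, where $E$ is rational in $k$. Comparison with (\ref{formal}) shows that $E=O(k^{-2})$ at infinity. Since $D_x^lu=O(\omega^{l+2})$, there is a constant $k_0$ such that $E$ is holomorphic for $|k|\ge k_0\omega$. By (\ref{lim}), $E=O(S/\omega)$ on the boundary circle. The maximum principle gives $\|E\|\le CS\omega/|k|^2$.

For large $k_0$, $\re\theta$ increases as $k$ moves inward along $\ell_j$ down to $|k|=k_0\omega$. Also $e^{-\theta}X\to(1,0)^T$ at infinity. Hence $\|e^{-\theta}X\|\le\exp\int\|E\||dk|$, which gives (\ref{tail}).
\end{proof}

\section{Lower bounds}\label{s:lower}

The determinant of two solutions of (\ref{Lax}) is a constant. Therefore two solutions are proportional if both tend to zero along our sequence at a common point.

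We also need the following remark. If $d=1$ and the lines spanned by $\Psi_0,\Psi_1,\Psi_2$ are invariant under $\mathcal M$, then these lines are distinct. Indeed, in the $\lambda$-plane each of the solutions grows on the rays where the other two decay.

\begin{proof}[Proof of Theorem \ref{th1}]
It remains to show that (\ref{few}) is impossible for the generic type. We consider the two cases of Proposition \ref{p:limit}.

(I) Let $\beta=(\beta_j+\beta_{j+1})/2$ and take $z$ close to $-e^{-i\beta}$. On both rays $\ell_j$ and $\ell_{j+1}$, the function $\re\Theta$ increases towards the origin and is less than $-|\hat k|/3$. Follow the rays down to $|\hat k|=\eta$ and join their ends by the chord. The variation of $\re\Theta$ on the chord is $O(\eta^3+\eta|z+e^{-i\beta}|)$. If $\eta$ and $|z+e^{-i\beta}|$ are small, Proposition \ref{p:wkb} shows that $\Psi_j$ and $\Psi_{j+1}$ are both exponentially small on the chord. Thus all Stokes multipliers vanish, and the solution is of convergent type.

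(II) Take $z$ close to $e^{2i\beta_j}$. For this value of $z$ we have $\Theta=-\frac23(1+|\zeta|)^{3/2}$ on $\ell_j$. By Proposition \ref{p:wkb}, for small $\eta$,
\begin{equation}\label{small}
 \|\Psi_j\|\le e^{-S/2}
\end{equation}
at the point of $\ell_j$ with $|\zeta|=\eta$, and also after one turn around the circle $|\zeta|=\eta$. So $\Psi_j$ is an eigenvector of $\mathcal M$. This holds for $j=0,1,2$, and hence $\mathcal M=\pm I$. The solution is of Airy type.

Both conclusions contradict the assumption.
\end{proof}

For Theorem \ref{th2} we use a classical fact. Suppose that an operator $P=D_x^l+p_1D_x^{l-1}+\dots$ satisfies $(D_x^2-u)P=P(D_x^2-u_0)$. Then $\ker P$ is invariant under $D_x^2-u_0$ and $u=u_0+2p_{1,x}$. So $u$ is a Darboux transform of $u_0$.

\begin{proof}[Proof of Theorem \ref{th2}(i)]
\emph{Trivial monodromy.} We first show that (\ref{few}) forces the monodromy group to lie in $\{\pm I\}$. Fix $j$, and choose $z$ and a small $\eta$ as in (\ref{small}); now $S=R^{3/2}$. By (\ref{fine}), $\|\Omega^{-1}W\Omega\|\le C\sqrt R$ for $\eta L\le|\lambda|\le R$, with $C$ independent of $\eta$. Therefore $\|\Psi_j\|\le e^{-S/3}$ on the whole segment $\eta L\le|\lambda|\le\eta R$ of the ray. Let $\lambda'$ be the inner end of this segment.

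At the point $x_*$, a fixed fundamental matrix and its inverse are bounded by $\exp(CL^{3/2})=e^{o(S)}$ on all paths used below. Since $\|\Phi\|=\|\Phi^{-1}\|$ and $\Psi_j=\Phi\Psi_{j*}$, the entry $f$ of $\Phi$ that is largest at $\lambda'$ satisfies $|f(\lambda')|\ge e^{S/4}$. Apply (\ref{Phi}) in the annulus $\eta L\le|\lambda|\le12\eta L$ and then use the maximum principle. This gives
\[
 |f(\lambda)|\le|f(\lambda')|\exp(C\eta L\sqrt R),\qquad|\lambda|\le12\eta L.
\]

We use the minimum modulus theorem \cite[Ch.~I, Theorem 11]{L}. If $h$ is holomorphic for $|\xi|\le2e\varrho$ and $h(0)=1$, then
\[
 \log|h|\ge-\Bigl(2+\log\frac{3e}{2\delta}\Bigr)\log M(2e\varrho,h)
\]
in $|\xi|\le\varrho$, outside discs whose radii sum to at most $4\delta\varrho$. We apply it to $f(\lambda'+\xi)/f(\lambda')$ with $\varrho=2\eta L$ and $4\delta\varrho=1/R$. Because $L\sqrt R\log R=S$, we obtain, for small $\eta$,
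\begin{equation}\label{big}
 \log|f|\ge S/4-C\eta S\ge S/5
\end{equation}
in $|\lambda-\lambda'|\le2\eta L$, outside discs of total radius at most $1/R$.

Now take a closed path that starts on our segment near $\lambda'$, runs along the ray to a fixed point, follows an arbitrary fixed loop avoiding the roots of $\kappa$, and returns. Small detours make it avoid the exceptional discs without changing its homotopy class. Complete $\Psi_j$ to a fundamental matrix $(\Psi_j,\tilde\Psi)$ of (\ref{Lax}). Let $(\psi,\tilde\psi)$ be its row with the same number as the row of $f$ in $\Phi$. By (\ref{big}), this row has norm at least $e^{S/6}$ all along the path.

The expression $\psi_\lambda\tilde\psi-\psi\tilde\psi_\lambda$ is a constant multiple of an off-diagonal entry of $W$. By (\ref{fine}), the polynomials $g$ and $g_{xx}$ have coefficients bounded by a power of $R$, so the same bound holds for this expression. Hence the spherical derivative
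\[
 \frac{|\psi_\lambda\tilde\psi-\psi\tilde\psi_\lambda|}{|\psi|^2+|\tilde\psi|^2}
\]
of $\psi/\tilde\psi$ is exponentially small. At the starting point $\psi/\tilde\psi\to0$, and so this is also true at the end. Thus the fixed M\"obius transformation that the loop induces on $\psi/\tilde\psi$ preserves $0$. This means that the line spanned by $\Psi_j$ is invariant under the loop. The three lines $j=0,1,2$ are distinct, so all monodromy matrices are $\pm I$.

\emph{Darboux transform.} Assume that the monodromy group lies in $\{\pm I\}$. The singular points $\lambda_j$ are Fuchsian. Hence, for suitable $n_j\in\frac12\mathbb Z$, the matrix $\prod(\lambda-\lambda_j)^{n_j}(\Psi_0,\Psi_1)$ is entire in $\lambda$. Multiply it on the right by the inverse of the corresponding Airy matrix. The result is entire, and it has polynomial growth because $G$ converges. So it is a polynomial in $\lambda$.

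Its first row expresses the eigenfunctions of $D_x^2-u$ through those of $D_x^2-x$ and their derivatives. Replacing $\lambda$ by $x-D_x^2$, we get an intertwining operator $P$. Its leading coefficient is constant by (\ref{formal}). Thus $u=x-2(\log w)_{xx}$, where $w$ is a polynomial in $x$, in shifted Airy functions and in their derivatives.

\emph{Growth.} The entire function $w$ satisfies a linear equation with rational coefficients, whose exponential parts at infinity have the form $c_1x^{3/2}+c_2x^{1/2}$. By \cite{V}, either $w$ is a polynomial, or $\log M(r,w)\sim Cr^\rho$ with $C>0$ and $\rho\in\{1/2,3/2\}$. If $\rho=3/2$, the last assertion of Proposition \ref{p:points} shows that $u$ has growth $r^{3/2}$.

Otherwise $u-x=O(r^{-3/4})$ on arbitrarily large circles $|x|=r$, by the estimate for logarithmic derivatives \cite{Gu}. Up to a factor independent of $x$, the series $\hat\psi$ is the image of the Airy series under $P$. So the coefficients of $\log\hat\psi$ at negative powers of $k$ are meromorphic in $x$. The coefficient of $m=(\log\hat\psi)_x$ at $k^{-3}$ is $(u_{xx}-u^2)/8$, and therefore $\oint u^2dx=0$. If $w$ has $\nu$ zeros inside the circle, then
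\[
 8\pi i\nu=2\oint x(u-x)\,dx=-\oint(u-x)^2dx\to0.
\]
So $w$ has no zeros. As its order is less than 1, it is constant, and $u=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Assume (\ref{few}). We are in case (III), so $c$ is a root of $\kappa$. Put $p=\sqrt{c-\lambda}\sim k$; then $\Theta=zp$. The convergent series $\hat\Psi$ spans a line $\mathcal L(p)$, which is single-valued for large $p$. We show that it is single-valued everywhere.

Given $z$, choose $j$ with $\re(ze^{i\beta_j})<0$. Join a distant point of $\ell_j$ to the singular points in the half-plane $\re(zp)<0$ by disjoint arcs on which $\re(zp)$ increases. Follow one of the arcs and go around its end along a small circle. By Proposition \ref{p:wkb}, $\Psi_j$ is exponentially small both before and after this turn. So $\mathcal L$ is invariant under the corresponding loop.

These loops generate the fundamental group of the punctured half-plane. Hence $\mathcal L$ is single-valued there. The continuations to two such half-planes agree on the intersection, since they agree for large $p$. As $z$ ranges over a dense set, $\mathcal L$ is single-valued on the $p$-plane with finitely many punctures. All the punctures, including $p=0$, are regular singular points. Therefore $\mathcal L$ depends rationally on $p$.

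At $x=x_*$, let $\mathcal L$ be spanned by a polynomial vector $V(p)$. The first component of $\Phi(x,c-p^2)V(p)$ is entire in $p$. For large $p$ it equals
\[
 V_1(p)\hat\psi/\hat\psi_*=V_1(p)e^{p(x-x_*)}(1+O(1/p)).
\]
So it is $e^{p(x-x_*)}$ times a polynomial in $p$ with a constant leading coefficient. Replacing $p$ by $D_x$ in this polynomial, we get an operator intertwining $D_x^2-c$ with $D_x^2-u$. Thus $u$ is a Darboux transform of $c$.

For any such transform, $w$ is a sum of exponentials with polynomial coefficients. If there is one exponential, $u$ is rational. Otherwise, by P\'olya's theorem \cite[Ch.~VI]{L}, the number of zeros of $w$ in $|x|\le r$ is comparable to $r$. Their multiplicities are bounded and $\log M(r,w)=O(r)$, so $u$ has growth $r$.
\end{proof}

\section{Solutions at $t=0$}\label{s:t0}

Let $d=1$, with arbitrary $\kappa$, and restore the dependence on $t$. As in \cite{AK}, $u$ solves the KdV equation and
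\[
 g_t=2u_xg-2(u+2\lambda)g_x-2\kappa,\qquad\psi_t=u_x\psi-2(u+2\lambda)\psi_x.
\]
Now $\theta=4tk^3+xk$. The Stokes multipliers, and hence the type, do not depend on $t\ne0$. The convergent type has a description in which monodromy does not appear.

\begin{proposition}\label{p:t0}
The solution $u(x,t)$ continues holomorphically to some point of the line $t=0$ if and only if it is of convergent type. In this case it is meromorphic on $\mathbb C^2$.
\end{proposition}

\begin{proof}
Choose a base point $(x_*,t_*)$ and take $v=0$, so that
\[
 \Phi_v=\exp\bigl((x-x_*-4\lambda(t-t_*))U_v\bigr).
\]
The algebraic part of the proof of Proposition \ref{p:tau} holds for series in $x-x_*$ and $t-t_*$. If $G_*$ converges, then $s=0$. Since $\Phi_v$ is entire in $x,t,\lambda$, the estimates of that proof show that $\Delta(x,t)$ is entire. So $u=-2(\log\Delta)_{xx}$ is meromorphic on $\mathbb C^2$. Dividing $\Delta$ by a power of $t$ does not change $u$, so $u$ is holomorphic at some point of the line $t=0$.

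Conversely, let $u$ be holomorphic near $(x_1,0)$; we may assume $x_1\ne0$. The coefficients of $g$ and the $\chi_i$ continue together with $u$, because they satisfy linear equations in $x$ and $t$. On a small circle $|t|=\delta$ we have $|\chi_i(x_1,t)|\le C^{i}(i!)^{1/3}$ uniformly. By the maximum principle this also holds at $t=0$.

At $t=0$, however, the $\lambda$-equation has the exponents $\pm x_1k$. By the theorem of Ramis \cite{R}, a formal power series solution of a linear equation whose only positive Newton slope is 1 either converges or has exact Gevrey order 1. Hence (\ref{formal}) converges at $(x_1,0)$.

Take this point as the base point. For nearby $(x,t)$, the loop $\Phi_vG_*^{-1}$ on a large circle is close to $G_*^{-1}$. So it has a Birkhoff factorization holomorphic in $x,t$. By uniqueness, this agrees up to a matrix independent of $\lambda$ with the formal factorization $G^{-1}\Phi$ given by (\ref{G}). Thus $G$ converges for small $t\neq0$.
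\end{proof}

We conclude with three comments.

1) For system (\ref{P34}), the solutions that pass analytically through $t=0$ are exactly those of growth $r^2$ or $r$ and the rational ones other than $x/(6t)$.

2) Analytic continuation through $t=0$ imposes a condition in addition to the P$_3$ type system of \cite[Sect.~4]{AK}. The function $u(x,0)$ must be meromorphic at the fixed singular point $x=0$ of that system. Proposition \ref{p:t0} says nothing about smooth continuation along real $t$.

3) We have not determined the constants in the two-sided estimates. For multiple roots of $\kappa$, the Airy and convergent types are covered only by the upper bounds of Theorem \ref{th1}, and their finer classification remains open.

\begin{thebibliography}{99}

\bibitem{AK} V.E. Adler, M.P. Kolesnikov. Non-autonomous reductions of the KdV equation and multi-component analogs of the Painlev\'e equations P$_{34}$ and P$_3$. {\em J. Math. Phys. \bf 64} (2023); arXiv:2304.11590.

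\bibitem{CD} T. Claeys, A. Doeraene. The generating function for the Airy point process and a system of coupled Painlev\'e II equations. {\em Stud. Appl. Math. \bf 140} (2018) 403--437; arXiv:1708.03481.

\bibitem{D} A.V. Domrin. Tau functions of solutions of soliton equations. {\em Izv. Math. \bf 85:3} (2021) 367--387.

\bibitem{DSS} A.V. Domrin, M.A. Shumkin, B.I. Suleimanov. Meromorphy of solutions for a wide class of ordinary differential equations of Painlev\'e type. {\em J. Math. Phys. \bf 63} (2022); arXiv:2110.09858.

\bibitem{DS} A.V. Domrin, B.I. Suleimanov. Meromorphy of solutions for a system of $N$ equations of Painlev\'e 34 type related to negative symmetries of the Korteweg--de Vries equation. {\em Sb. Math. \bf 216:8} (2025) 1138--1161.

\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev, V.Yu. Novokshenov. Painlev\'e transcendents: the Riemann--Hilbert approach. Providence: AMS, 2006.

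\bibitem{Gu} G.G. Gundersen. Estimates for the logarithmic derivative of a meromorphic function, plus similar estimates. {\em J. London Math. Soc. \bf 37} (1988) 88--104.

\bibitem{L} B.Ya. Levin. Distribution of zeros of entire functions. Providence: AMS, 1980.

\bibitem{OR} A.Yu. Orlov, S. Rauch-Wojciechowski. Dressing method, Darboux transformation and generalized restricted flows for the KdV hierarchy. {\em Physica D \bf 69} (1993) 77--84.

\bibitem{R} J.-P. Ramis. Th\'eor\`emes d'indices Gevrey pour les \'equations diff\'erentielles ordinaires. {\em Mem. Amer. Math. Soc. \bf 48:296} (1984).

\bibitem{SW} G. Segal, G. Wilson. Loop groups and equations of KdV type. {\em Publ. Math. IHES \bf 61} (1985) 5--65.

\bibitem{Shi} S. Shimomura. Growth of the first, the second and the fourth Painlev\'e transcendents. {\em Math. Proc. Cambridge Philos. Soc. \bf 134} (2003) 259--269.

\bibitem{Sib} Y. Sibuya. Linear differential equations in the complex domain: problems of analytic continuation. Providence: AMS, 1990.

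\bibitem{Sin} N.A. Sinitsyn. Multivariable Painlev\'e-II equation: connection formulas for arbitrary system size. arXiv:2609.14996.

\bibitem{Stein} E.M. Stein. Singular integrals and differentiability properties of functions. Princeton University Press, 1970.

\bibitem{St1} N. Steinmetz. Sub-normal solutions to Painlev\'e's second differential equation. arXiv:1108.2188.

\bibitem{St2} N. Steinmetz. A unified approach to the Painlev\'e transcendents. arXiv:1601.04031.

\bibitem{V} G. Valiron. Lectures on the general theory of integral functions. New York: Chelsea, 1949.

\bibitem{W} H. Widom. Asymptotic behavior of block Toeplitz matrices and determinants. {\em Adv. Math. \bf 13} (1974) 284--322.

\end{thebibliography}
\end{document}
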